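# Hilbert-Space Fragmentation in Stark Ladders at Arbitrarily Weak Gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting lattice systems in a linear potential relax at rates that depend strongly on the initial state. This has been observed in a ladder of 24 superconducting qubits and attributed to Hilbert-space fragmentation. Existing proofs of slow dynamics, however, need a strong gradient or do not reach finite density. Here, we prove fragmentation at every nonzero gradient, with bounds independent of the system size. We construct explicit operators that are conserved up to an error $e^{-cr\log r}$, where $r$ is any sufficiently large length. For every spin configuration with $Q$ excitations, they imply that all but $2rQ$ cuts of the ladder stay decoupled for a time $e^{cr\log r}$. At half filling, we obtain exponentially many fragments with equal charge, dipole moment and energy, and an imbalance that survives for the same time at a finite density of domain walls and spin flips. With additional weak disorder, a sufficiently dilute gas stays confined forever.

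***Introduction.***—Generic isolated quantum systems are expected to forget their initial state, apart from a few conserved quantities [1]. Hilbert-space fragmentation (HSF) is one way in which this fails. Local dynamics that conserves charge and dipole moment splits each symmetry sector into exponentially many pieces [2,3]. At low filling the fragmentation is strong, meaning that every piece is an exponentially small part of a typical sector [4–6].

A linear (Stark) potential is the natural way to approach such dynamics in the laboratory [7]. Wang *et al.* [8] prepared states of a tilted qubit ladder with the same charge, dipole moment and energy. States with few domain walls retained their imbalance and a low participation entropy (PE), even at gradients with random-matrix level statistics. The evidence covers 24 qubits experimentally and 40 numerically. It supports the argument of Doggen, Gornyi and Polyakov [9] that distant domain walls live at least exponentially long at any gradient.

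Rigorous theory has not reached this regime. Prethermalization theorems give a long-lived dipole moment only when the gradient dominates the couplings [3,10]. Bounds on the total dipole moment [11] do not imply fragmentation. De Roeck *et al.* [12] proved pure point spectrum at fixed particle number. Shang, Kim and Kuwahara [13] proved confinement of finitely many fermions on a half-line. They also showed that $Q$ fermions, all at least $\ell$ sites apart, follow the free dynamics with error $O(Qte^{-c\ell})$, and noted that this does not control positive density. A typical state of positive density contains dense, strongly interacting clusters of all sizes.

In this work, we prove HSF for the Hamiltonian of Ref. [8] at every nonzero gradient and at finite density. The lifetime is superexponential in the spacing between defects and does not depend on the system size. No assumption is made about the dynamics inside dense clusters.

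Our method is a quantum counterpart of the height-field and blockage arguments for exactly dipole-conserving chains [5,6,14]. The energy of a half-ladder replaces its dipole moment. To compare these noncommuting energies, we use a density-dependent version of Araki's imaginary-time locality estimate [15]. Complete proofs are given in the Supplementary Materials.

***Model and set-up.***—Consider $L\times2$ qubits, with $n_j\in\{0,1,2\}$ excitations on rung $j$. The charge is $Q=\sum_jn_j$ and the dipole moment is $P=\sum_jjn_j$. With $\hbar=1$, the Hamiltonian is

$$H=\sum_{j=1}^Lh_j-\gamma P,\qquad\gamma>0.\tag{1}$$

Each $h_j$ is Hermitian, acts on rungs $j-1,j,j+1$, commutes with $Q$, and has spectral width at most $J$. This includes the $XX$ ladder of Ref. [8] with its nonuniform nearest- and next-nearest-neighbor couplings. It also allows $ZZ$ interactions and bounded on-site disorder.

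Fix any integer $q\ge\max(8,900J/\gamma)$, and define a length, an error and a time by

$$r=2^{15}q,\qquad\varepsilon=\Big(\frac{6J}{\gamma q}\Big)^q,\qquad\tau=\frac1{\gamma\varepsilon}.\tag{2}$$

At fixed $J/\gamma$, the time grows as $\gamma\tau=e^{\Theta(r\log r)}$. The numerical constants are not optimized.

A *configuration* is a product state in the $\sigma^z$ basis. We describe it relative to a *pattern* of empty and full domains, separated by walls. A *defect* is a qubit that differs from the pattern. For the empty pattern, the defects are the excitations. We add constants so that $\|h_j\|\le J$ and $h_j$ annihilates the pattern unless it straddles a wall.

The cut $x\in\{1,\dots,L\}$ lies just after rung $x$, and it is crossed only by $V_x=h_x+h_{x+1}$. We call the cut *sparse* if, for every $s\ge1$, each of the windows $(x-s,x]$ and $(x,x+s]$ contains at most $s/r$ defects. This permits dense clusters of any size, provided that they are proportionally far away.

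Let $\Pi_x$ project onto configurations with a defect on rungs $x-1,\dots,x+2$. We call the cut *frozen* for a normalized state $\psi_0$ if, for all $|t|\le\tau$,

$$\|\Pi_xe^{-iHt}\psi_0\|\le\varepsilon^3,\qquad\big\|\big(e^{-iHt}-e^{-i(H-V_x)t}\big)\psi_0\big\|\le\varepsilon^3.\tag{3}$$

The state then evolves as if the ladder had been severed at $x$. In particular, a definite charge on either side keeps its value with probability at least $1-\varepsilon^6$.

***Emergent conservation laws.***—Take the empty pattern. For $x\in\mathbb Z$, define the dipole moment and the energy, in units of $\gamma$, to the left of $x$:

$$D_x=\sum_j(x-j)_+n_j,\qquad K_x=D_x+\gamma^{-1}\sum_{j<x}h_j,\tag{4}$$

where $a_+=\max(a,0)$.

**Theorem 1.** *Let $\beta=\frac15\log(\gamma q/6J)$. For any real $x_0$, set*

$$G=\sum_{x\in\mathbb Z}e^{2\beta(K_x-b_x)},\qquad b_x=\frac{(x-x_0)^2}{512q}.\tag{5}$$

*Then, for every $L$,*

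$$-\gamma\varepsilon\,G\le i[H,G]\le\gamma\varepsilon\,G,\qquad\|[H,\log G]\|\le\gamma\varepsilon.\tag{6}$$

The mechanism is as follows. The operator $(2\beta)^{-1}\log G$ is a smoothed maximum of $K_x-b_x$. The second difference of $D_x$ is the density $n_x$, so near a maximum the density cannot exceed the small curvature of $b_x$. The maximum therefore lies in an empty stretch whose length is of order $q$. But $K_x$ changes only when an excitation reaches $x$, and crossing that stretch requires tunneling through the linear potential.

***Initial-state dependent dynamics.***—These conservation laws first give fragmentation of the dilute gas.

**Theorem 2.** *Take the empty pattern. A cut is frozen for every normalized superposition of configurations in which it is sparse. Every configuration of charge $Q$ has at least $L-2rQ$ sparse cuts.*

At any small density $\rho=Q/L$, we may choose $1/(40\rho)\le r\le1/(20\rho)$. Then every configuration has at least 90% of its cuts frozen for a time $\exp[\Theta(\rho^{-1}\log\rho^{-1})]$, however long the ladder is.

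The form of the error in Eq. (3) is optimal. A single excitation on a uniform infinite ladder with nearest-neighbor hopping $J_0$ has moved $r$ rungs at time $\pi/\gamma$ with probability $\mathcal J_r(4J_0/\gamma)^2=e^{-(2+o(1))r\log r}$, where $\mathcal J_r$ is a Bessel function [16].

The next result allows domain walls, and hence half filling.

**Theorem 3.** *Let $\ell\ge r^2$ be even. Take a pattern with $k$ walls whose domains each have at least $5\ell$ rungs. Let $\psi_0$ be a configuration with $n_{\rm d}$ defects, at most $\ell/(8r)$ of them in any $\ell$ consecutive rungs. Then every sparse cut at distance at least $3\ell$ from all walls is frozen. The remaining cuts form a fraction at most*

$$f=(2rn_{\rm d}+6k\ell)/L.\tag{7}$$

The imbalance of Ref. [8] is $\mathcal I(t)=(2L)^{-1}\sum_a\langle\psi_0|\sigma^z_a(t)\sigma^z_a|\psi_0\rangle$, where $a$ runs over the qubits. If $x$ is one of these frozen cuts, a qubit on rung $x$ is found flipped with probability at most $\varepsilon^6$. Hence

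$$\mathcal I(t)\ge1-2f-\varepsilon,\qquad|t|\le\tau.\tag{8}$$

If the domains have at least $100\ell$ rungs, then $f<0.32$ and $\mathcal I(t)>1/3$. This holds in the thermodynamic limit, at a finite density of both walls and defects.

The two-wall state of Ref. [8] has domains of lengths $L/4$, $L/2$ and $L/4$. For large $L$, take $\ell\approx L/400$ and $q\approx\log L$. Its imbalance then survives for a superpolynomial time, even after order $L/\log L$ arbitrarily placed spin flips.

Theorem 3 also yields exponentially many fragments in one symmetry sector. Take the two-wall pattern and $\ell=r^2$. In each of the first two quarters of the ladder, mark $B=\lfloor(L/4-3\ell)/32r\rfloor$ blocks of $32r$ rungs, at least $3\ell$ from the wall. Put one defect in each block, on the first leg, at position $8r$ or $24r$. Let the right half of the ladder mirror the left half.

These $4^B$ states have $Q=L$, $P=L(L+1)/2$ and equal domain wall numbers. In the tilted $XX$ ladder they all have energy $-\gamma P$. The ends and midpoints of the blocks are sparse cuts, so they are frozen. At any $|t|\le\tau$, each of the $2B$ binary choices can therefore be read from the charge of a half-block, with error probability at most $2\varepsilon^6$.

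***Effect of weak disorder.***—Theorems 1–3 hold with or without disorder. A random potential can in addition remove the time limit. Add $\sum_av_an_a$ to $H$, where $n_a$ is the occupation of qubit $a$ and the $v_a$ are independent and uniform on $[-W,W]$. Include these terms in the $h_j$, with $J\ge W>0$ valid for all realizations. Let $\mathcal N=\binom{2L}Q$.

**Theorem 4.** *Take the empty pattern. With probability at least $1-40L\mathcal N^2(1+\gamma/W)\varepsilon^{1/4}$, the following holds simultaneously for all initial configurations of charge $Q$. If the cut $x$ is sparse, both qubits on rung $x$ satisfy $\langle n_a(t)\rangle\le\varepsilon^{1/4}$ for all $t\in\mathbb R$.*

For example, let $Q\to\infty$ with $Q^2\ll L\le Q^\alpha$ for a fixed integer $\alpha$, and choose $q=9\alpha Q$. Since $\mathcal N\le(2L)^Q$, the probability tends to one for every fixed $W>0$. Every configuration then stays forever on its own set of $O(Q^2)$ rungs, up to a vanishing error. The proof uses Wegner's averaging argument [17]. Combining very weak tunneling with random detuning is also the idea behind Ref. [18].

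***Signature of HSF in the participation entropy.***—The dynamical PE, $S^{\rm PE}(t)$, is the Shannon entropy of $e^{-iHt}\psi_0$ in the configuration basis [8]. It is at most the sum of the single-qubit Shannon entropies. By Eq. (3), the rungs of the frozen cuts contribute at most $\varepsilon L$ in total. Under the hypotheses of Theorem 3,

$$S^{\rm PE}(t)\le(f\log4+\varepsilon)L,\qquad|t|\le\tau,\tag{9}$$

whereas a random half-filled state has $L\log4-O(\log L)$.

For the dilute gas, at most $4rQ$ qubits remain, and they share at most $Q$ excitations. The binary entropy is bounded by the concave increasing function $p\log(e/p)$. Thus every initial configuration obeys

$$S^{\rm PE}(t)\le Q\log(4er)+\varepsilon L,\qquad|t|\le\tau.\tag{10}$$

Since $\log\mathcal N\ge Q\log(2/\rho)$, the choice of $r$ made after Theorem 2 gives $S^{\rm PE}(t)\le\log\mathcal N-Q$. Fixing $P$ at a typical value would lower $\log\mathcal N$ by only $O(\log L)$. The extensive deficit is the signature of strong fragmentation.

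***Conclusions and outlook.***—We have shown that the fragmentation indicated by the experiment of Ref. [8] occurs at every nonzero gradient and persists in the thermodynamic limit. It comes from explicit emergent conservation laws and tolerates a finite density of errors in the initial state.

The results have three limits. The constants are far too large to give useful bounds at $L=12$. We do not prove that states with dense domain walls thermalize. Outside Theorem 4 the guaranteed lifetime is finite, which is consistent with the symmetry argument against infinite-time Stark localization in Ref. [19]. Whether the true lifetime at density $\rho$ is $\exp[\Theta(\rho^{-1}\log\rho^{-1})]$ remains open.

---

# Supplementary Materials

## I. Conventions and Elementary Bounds

Set $h_j=n_j=0$ outside $1\le j\le L$. Write $g=J/\gamma$ and $T_x=\gamma^{-1}\sum_{j<x}h_j$, and let $N_I$ be the charge on a set $I$ of rungs. Equation (2) implies

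$$\beta\ge1,\qquad6ge^{5\beta}=q,\qquad\varepsilon=e^{-5\beta q}\le e^{-40},\qquad J\tau\le\varepsilon^{-6/5}/900.\tag{S1}$$

The class (1) is preserved, up to constants and multiples of $Q$, by $H\to-H$ combined with either a reflection or a global spin flip. Bounds valid for both signs of $t$ therefore transfer between left and right, and between excitations and holes.

We repeatedly use Duhamel's inequality,

$$\|(e^{-iHt}-e^{-iH't})\psi\|\le|t|\sup_{|s|\le|t|}\|(H-H')e^{-iHs}\psi\|,$$

in which $H$ and $H'$ may be interchanged.

Suppose that $|\phi(i+1)-\phi(i)|\le a$ for all $i$, and let $\tilde h_j$ be the conjugate of $h_j$ by $\exp\sum_i\phi(i)n_i$. It has the same support as $h_j$, and $\|\tilde h_j\|\le Je^{4a}$. Indeed, charge conservation lets us subtract $\phi(j)$ from $\phi$, which leaves an exponent of spectral width at most $4a$ on the three rungs.

If $h_j$ annihilates the pattern, then $\tilde h_j=e_j\tilde h_je_j$, where $e_j$ projects onto configurations with a defect on those rungs. Consider any sum of such terms, and let $N'$ count the defects in a region containing their supports. Since $\sum_je_j\le3N'$, the Cauchy–Schwarz inequality gives

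$$\Big|\langle\chi|\sum_j\tilde h_j|\chi'\rangle\Big|\le3Je^{4a}\langle\chi|N'|\chi\rangle^{1/2}\langle\chi'|N'|\chi'\rangle^{1/2}.\tag{S2}$$

## II. Emergent Conservation Laws

### A. Moving a cut

In this section the pattern is empty. Define

$$Y_x=e^{-\beta D_x}e^{\beta K_x}=e^{\beta P}e^{\beta(T_x-P)}.$$

The two forms agree because $D_x+P=xQ+\sum_j(j-x)_+n_j$ commutes with $K_x$.

Fix $y$ and put $\hat Y_x=e^{\beta D_y}Y_xe^{-\beta D_y}$. This is the value at $\lambda=\beta$ of the solution of

$$\partial_\lambda\hat Y=A_x(\lambda)\hat Y,\qquad\hat Y(0)=1,\qquad A_x(\lambda)=e^{\beta D_y+\lambda P}\,T_x\,e^{-\beta D_y-\lambda P}.$$

The slopes of the conjugating potential are $\lambda-\beta$ and $\lambda$. By Eq. (S2), any sum of terms of $A_x(\lambda)$ supported in $I$ has norm at most $3ge^{4\beta}n$ in the sector $N_I=n$. Since $e^{\beta K_y}=\hat Y_ye^{\beta D_y}$, Grönwall's inequality in each charge sector gives

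$$\|e^{\beta K_y}\chi\|\le\|e^{\beta(D_y+qN_{\le y})}\chi\|\le\|e^{\beta D_{y+q}}\chi\|.\tag{S3}$$

**Lemma 1.** *Let $I_m=\{j:|j-y|\le|x-y|+2m+2\}$. If $O$ is supported in $I_0$ and conserves charge, then*

$$\|\hat Y_xO\hat Y_y^{-1}\chi\|\le2\|O\|\sum_{m\ge0}e^{-\beta m}\|e^{\beta qN_{I_m}}\chi\|.$$

*If $O$ also annihilates the empty state of $I_0$, the projector $\mathbf 1(N_{I_m}\ge1)$ may be inserted in the $m$th term.*

*Proof.* For complex $\zeta$, let $X(\zeta)$ be the value at $\lambda=\beta$ of the solution of

$$\partial_\lambda X=\zeta(A_xX-XA_y),\qquad X|_{\lambda=0}=O.$$

Then $X(1)=\hat Y_xO\hat Y_y^{-1}$. Define $X^{(m)}$ in the same way, keeping only the terms whose three rungs lie in $I_m$, and set $X^{(-1)}=0$. For large $m$, $X^{(m)}=X$.

The terms of $A_x-A_y$ lie in $I_0$. For an operator supported in $I_k$, the terms that miss $I_k$ therefore cancel in the equation, and those that meet $I_k$ lie in $I_{k+1}$. By induction, the coefficient of $\zeta^k$ in $X$ is supported in $I_k$ and equals that of $X^{(m)}$ for $m\ge k$. Thus the entire function $\Delta_m=X^{(m)}-X^{(m-1)}$ vanishes to order at least $m$ at $\zeta=0$.

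Both truncations conserve $N_{I_m}$. In the sector $N_{I_m}=n$ and on the circle $|\zeta|=e^\beta$, Grönwall's inequality bounds each of them by

$$\|O\|\exp(6\beta ge^{5\beta}n)=\|O\|e^{\beta qn}.$$

The maximum principle for $\zeta^{-m}\Delta_m(\zeta)$ then bounds $\Delta_m(1)$ by $2\|O\|e^{-\beta m}e^{\beta qn}$ in that sector. Summing over $m$ proves the first claim. If $O$ annihilates the empty state, both truncations vanish for $n=0$, which proves the second. ∎

### B. Comparing different cuts

Fix a nonzero vector $\psi$. Put $u_y=D_y-b_y$ and define

$$\varphi_y=e^{\beta u_y}Y_y\psi=e^{\beta(K_y-b_y)}\psi,\qquad a_d^2=\sum_y\|e^{\beta u_{y+d}}Y_y\psi\|^2,\qquad M=\sup_{d\in\mathbb Z}e^{-\beta|d|/64}a_d.$$

Then $a_0^2=\langle\psi|G|\psi\rangle$ and $a_0\le M$. Also $M<\infty$, because $Y_y$ takes finitely many values and $\sum_y\|e^{\beta u_y}\|^2$ converges.

**Lemma 2.** $M\le16e^{\beta q/4}a_0$.

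*Proof.* For an integer $p\ge1$, let $N_{y,p}$ be the charge within distance $p/2$ of $y$. As an inequality between diagonal operators,

$$\frac p2N_{y,p}\le\sum_j(p-|j-y|)_+n_j=u_{y+p}+u_{y-p}-2u_y+\frac{p^2}{256q}.$$

Let $\nu>0$ satisfy $\theta:=2\nu/(\beta p)\le1/2$. It follows that

$$\nu N_{y,p}+\beta u_y\le\beta\big[(1-2\theta)u_y+\theta u_{y+p}+\theta u_{y-p}\big]+\frac{\nu p}{128q}.$$

Apply Hölder's inequality to the sum over $y$ and configurations $\sigma$, with weights $|\langle\sigma|Y_y\psi\rangle|^2$. This gives

$$
\begin{aligned}
F(\nu,p):=\Big(\sum_y\|e^{\nu N_{y,p}}\varphi_y\|^2\Big)^{1/2}
&\le e^{\nu p/(128q)}\,a_0^{1-2\theta}a_p^\theta a_{-p}^\theta\\
&\le e^{\nu p/(128q)+\nu/16}\,a_0^{1-2\theta}M^{2\theta}.
\end{aligned}\tag{S4}
$$

Next, $e^{\beta u_y}Y_{y-d}\psi=\hat Y_{y-d}\hat Y_y^{-1}\varphi_y$. Lemma 1 with $O=1$ and Minkowski's inequality yield

$$a_d\le2\sum_{m\ge0}e^{-\beta m}F(\beta q,\,2|d|+4m+8q).$$

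In each term $\theta\le1/4$, so $a_0^{1-2\theta}M^{2\theta}\le\sqrt{a_0M}$. Equation (S4) now gives

$$e^{-\beta|d|/64}a_d\le2e^{\beta q/8}\sqrt{a_0M}\sum_{m\ge0}e^{-31\beta m/32}\le4e^{\beta q/8}\sqrt{a_0M}.$$

Take the supremum over $d$ and solve for $M$. ∎

### C. Proof of Theorem 1

The operator $H-V_y$ equals $\gamma K_y-\gamma yQ$ plus an operator on rungs $j>y$, so it commutes with $K_y$. When $\psi$ evolves under $H$,

$$i\partial_t\varphi_y=(H-V_y)\varphi_y+\tilde V_y\varphi_y,\qquad\tilde V_y=e^{\beta K_y}V_ye^{-\beta K_y}.$$

The first term preserves the norm. Hence

$$|\partial_ta_0^2|\le2a_0\Big(\sum_y\|\tilde V_y\varphi_y\|^2\Big)^{1/2}.\tag{S5}$$

We have $\tilde V_y=\hat Y_yO\hat Y_y^{-1}$ with $O=e^{\beta D_y}V_ye^{-\beta D_y}$. This $O$ annihilates the empty state, and $\|O\|\le2Je^{4\beta}\le\gamma q/3$. Apply Lemma 1 with $x=y$ and the projectors inserted, followed by Minkowski's inequality. We split the sum over $m$ into two parts.

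For $m<16q$, the interval $I_m$ has radius at most $32q$, so

$$\mathbf 1(N_{I_m}\ge1)\,e^{\beta qN_{I_m}}\le e^{-15\beta q}e^{16\beta qN_{y,64q}}.$$

Equation (S4) with $\theta=1/2$ gives $F(16\beta q,64q)\le e^{9\beta q}M$. Including the factors $e^{-\beta m}$, these terms sum to at most $1.6e^{-6\beta q}M$.

For $m\ge16q$, Eq. (S4) gives $F(\beta q,4m+4)\le e^{\beta(m+1)/32+\beta q/16}M$. Including the factors $e^{-\beta m}$, these terms sum to at most $e^{-15\beta q}M$.

Combining the two parts with Eq. (S5) and Lemma 2,

$$|\partial_ta_0^2|\le2a_0\cdot\frac{2\gamma q}3\cdot2e^{-6\beta q}M\le43\gamma q\,e^{-23\beta q/4}a_0^2\le\gamma\varepsilon\,a_0^2.$$

The last step uses $43q\le e^{3q/4}$ for $q\ge8$. Since $\psi$ is arbitrary, this is the first claim in Eq. (6).

Integration gives $e^{-\gamma\varepsilon|t|}G\le G(t)\le e^{\gamma\varepsilon|t|}G$. The logarithm is operator monotone, so $\|\log G(t)-\log G\|\le\gamma\varepsilon|t|$. Letting $t\to0$ proves the second claim. ∎

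## III. Frozen Cuts in the Dilute Gas

Let $\Pi_{\rm e}$ project onto configurations with a defect on rung 1 or 2.

**Lemma 3.** *Take the empty pattern. Let $\psi_0$ be a normalized superposition of configurations with $N_{\le s}\le s/r$ for all $s\ge1$. Then $\|\Pi_{\rm e}e^{-iHt}\psi_0\|\le\varepsilon^{12}$ for $|t|\le\tau$.*

*Proof.* Take $x_0=64q$. The $i$th excitation lies at a rung $j\ge ir$. By convexity, each of the configurations satisfies

$$D_z\le\sum_{i\ge1}(z-ir)_+\le\int_{1/2}^\infty(z-sr)_+\,ds=\frac{(z-r/2)_+^2}{2r}.\tag{S6}$$

Hence $D_{y+q}\le b_y/2$ for every $y$. By Eq. (S3),

$$\langle\psi_0|G|\psi_0\rangle\le\sum_ye^{-\beta b_y}\le1+\sqrt{512\pi q}\le41\sqrt q.\tag{S7}$$

For any vector $\psi$, the $y=0$ term of $a_{64q}^2$ is $\|e^{\beta D_{64q}}\psi\|^2$, since $Y_0=1$ and $b_{64q}=0$. On the range of $\Pi_{\rm e}$ we have $D_{64q}\ge64q-2$. Lemma 2 therefore gives

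$$\|\Pi_{\rm e}\psi\|\le16e^{5\beta q/4-\beta(64q-2)}a_0\le16\varepsilon^{25/2}a_0,$$

that is,

$$\Pi_{\rm e}\le256\,\varepsilon^{25}G.\tag{S8}$$

Theorem 1 and Eq. (S7) give $\langle G(t)\rangle\le120\sqrt q$ for $|t|\le\tau$. The lemma follows because $256\cdot120\sqrt q\,\varepsilon\le1$. ∎

*Proof of Theorem 2.* Under $H-V_x$, the two sides of the cut evolve independently. Lemma 3 is an operator-norm bound on a subspace, so it also applies when the two sides are entangled. Together with its mirror image, it gives

$$\|\Pi_xe^{-i(H-V_x)t}\psi_0\|\le2\varepsilon^{12}.$$

Since $V_x=V_x\Pi_x$ and $\|V_x\|\le2J$, Duhamel's inequality bounds the difference of the two evolutions by $4J\tau\varepsilon^{12}\le\varepsilon^{10}$. Both parts of Eq. (3) follow.

To count the sparse cuts, we use the covering argument of Riesz's rising sun lemma. Take the leftmost cut $x_1$ with an overfull right window $(x_1,x_1+s_1]$. Then take the leftmost such cut $x_2\ge x_1+s_1$, and continue. The windows are disjoint, and the $i$th contains more than $s_i/r$ defects. Every cut that fails on the right lies in some $[x_i,x_i+s_i)$, so there are at most $\sum_is_i\le rQ$ of them. The same bound holds on the left. ∎

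## IV. Frozen Cuts Between Domain Walls

### A. A cell with one wall

**Lemma 4.** *Let $\ell\ge r^2$ be even. Consider a ladder whose pattern has two domains, each of length between $\ell$ and $2\ell$. Let $\psi_0$ be a configuration with at most $s/r$ defects in the $s$ rungs next to either end, for every $s$. For $|t|\le\tau$, the component of $e^{-iHt}\psi_0$ with a defect on the two rungs at a given end has norm at most $2\varepsilon^{12}$.*

*Proof.* By symmetry, it suffices to treat the left end, with the pattern empty for $j\le Z$ and full for $j>Z$.

*Step 1: energy conservation.* This step is a variant of standard exponential energy estimates [13,20]. Let $n'_j$ count the defects on rung $j$, and put

$$N'=\sum_jn'_j,\qquad\mathcal E=\sum_j|j-Z|\,n'_j=ZQ-P+\text{const},\qquad T=\gamma^{-1}\sum_jh_j.$$

The operator $T+\mathcal E$ commutes with $H$. Applying Eq. (S6) from both ends shows that initially $\mathcal E\le4\ell^2/r$.

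Separating the rungs with $|j-Z|<5q$ gives $N'\le\mathcal E/(5q)+20q-2$. Let $T(\lambda)=e^{\lambda\mathcal E}Te^{-\lambda\mathcal E}$. Only two terms straddle the wall. For $|\lambda|\le5\beta/4$, Eqs. (S1) and (S2) thus give, in any normalized state,

$$\tfrac98|\langle T(\lambda)\rangle|\le\tfrac98\cdot\tfrac q6\langle3N'+2\rangle\le\tfrac18\langle\mathcal E\rangle+12q^2.$$

Define $U_1=e^{\lambda\mathcal E}e^{-9\lambda(T+\mathcal E)/8}$ and $U_2=e^{-5\lambda\mathcal E/4}e^{9\lambda(T+\mathcal E)/8}$. They satisfy

$$\partial_\lambda U_1=\big[-\tfrac18\mathcal E-\tfrac98T(\lambda)\big]U_1,\qquad\partial_\lambda U_2=\big[-\tfrac18\mathcal E+\tfrac98T(-5\lambda/4)\big]U_2.$$

For $0\le\lambda\le\beta$, both generators have Hermitian part at most $12q^2$. Hence $\|U_i(\beta)\|\le e^{12\beta q^2}$. The identity $e^{\beta\mathcal E}e^{-iHt}=U_1(\beta)e^{-iHt}U_2(\beta)^\dagger e^{5\beta\mathcal E/4}$ now gives, for all $t$,

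$$\|e^{\beta\mathcal E}e^{-iHt}\psi_0\|\le\exp\big[\beta(24q^2+5\ell^2/r)\big].\tag{S9}$$

*Step 2: capping the charge near the end.* Put $w=\ell/2$, $N_0=12\ell/r$ and $R=\mathbf 1(N_{\le w}\le N_0)$. A configuration with $N_{\le w}>N_0-4$ has $\mathcal E\ge6\ell^2/r-2\ell$. Since $\ell\ge r^2$, Eq. (S9) bounds the norm of this component by $e^{-\beta\ell}$ at all times.

Let $H'=H-V_w+RV_wR$. The term $V_w$ changes $N_{\le w}$ by at most 4, so $H-H'$ vanishes on states with $N_{\le w}\le N_0-4$. Duhamel's inequality gives

$$\|(e^{-iHt}-e^{-iH't})\psi_0\|\le4J\tau e^{-\beta\ell}\le\varepsilon^{12},\qquad|t|\le\tau.\tag{S10}$$

Under $H'$, the state stays in the range of $R$.

*Step 3: the conservation law.* Construct $K_y$ and $G$ for the shorter ladder of rungs $1,\dots,w$, with terms $h_j$ for $j<w$ and with $x_0=64q$. Theorem 1 controls the commutator of $G$ with $H-V_w$. The remaining term $RV_wR$ commutes with every $K_y$ with $y\le w-2$.

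For $y\ge w-1$, put $s=y+q\ge\ell/2$. Then $b_y=64(s-65q)^2/r\ge48s^2/r$ and $N_0\le24s/r$. By Eq. (S3),

$$\|Re^{2\beta(K_y-b_y)}\|\le e^{2\beta(sN_0-b_y)}\le e^{-48\beta s^2/r}.$$

These norms sum to less than $e^{-\beta\ell}$. Under $H'$ we therefore have

$$|\partial_t\langle G\rangle|\le\gamma\varepsilon\langle G\rangle+4Je^{-\beta\ell}.$$

With Eq. (S7), this gives $\langle G\rangle\le e(41\sqrt q+1)\le120\sqrt q$ for $|t|\le\tau$. Equation (S8) yields $\|\Pi_{\rm e}e^{-iH't}\psi_0\|\le\varepsilon^{12}$, and Eq. (S10) completes the proof. ∎

### B. Proof of Theorem 3

We first find a sparse cut on each side of every wall, at a distance in $[\ell,2\ell)$. A window of $s\ge\ell$ rungs holds at most $s/(4r)$ defects, so only shorter windows can be overfull. The short right windows of the $\ell$ candidate cuts lie within $2\ell$ rungs, which hold at most $\ell/(4r)$ defects. By the covering argument of Sec. III, at most $\ell/4$ candidates fail on the right. Likewise, at most $\ell/4$ fail on the left, so a sparse candidate exists.

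Let $x$ be the cut in the theorem. Let $\mathcal C$ consist of $x$ and one such cut on each side of every wall. These cuts are at least $\ell$ apart. The Hamiltonian $H_{\mathcal C}=H-\sum_{z\in\mathcal C}V_z$ splits the ladder into independent cells. Lemma 3 applies to cells without a wall, and Lemma 4 to cells with one. Thus

$$\|\Pi_ze^{-iH_{\mathcal C}t}\psi_0\|\le4\varepsilon^{12},\qquad z\in\mathcal C,\quad|t|\le\tau.\tag{S11}$$

Let $H_{\rm far}$ be $H$ with $V_z$ removed only for those $z\in\mathcal C$ with $|z-x|>\varepsilon^{-2}$. It differs from $H_{\mathcal C}$ at no more than $3\varepsilon^{-2}$ cuts. By Duhamel's inequality and Eq. (S11),

$$\|(e^{-iH_{\rm far}t}-e^{-iH_{\mathcal C}t})\psi_0\|\le24J\tau\varepsilon^{10}\le\varepsilon^8.\tag{S12}$$

For the far cuts we use the Lieb–Robinson bound, which is independent of on-site terms such as $\gamma P$ [21]. The support of $\Pi_x$ meets at most six terms $h_j$, and each term meets at most five. For an operator $O$ at distance $d\ge1$ from that support, the bound reads

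$$\|[\Pi_x(t),O]\|\le2\|O\|\sum_{n\ge d/2}\frac{(12J|t|)^n}{n!}\le2\|O\|e^{33J|t|-d/2}.$$

For $|t|\le\tau$, the Heisenberg evolutions of $\Pi_x$ under $H$ and $H_{\rm far}$ therefore differ in norm by at most

$$8J\tau\sum_{n>\varepsilon^{-2}}e^{33J\tau-(n-3)/2}\le\varepsilon^{12},$$

where we used Eq. (S1). Together with Eqs. (S11) and (S12), this gives $\|\Pi_xe^{-iHt}\psi_0\|\le\varepsilon^7$. Duhamel's inequality then bounds the second quantity in Eq. (3) by $2J\tau\varepsilon^7\le\varepsilon^3$. Hence $x$ is frozen.

Finally, at most $2rn_{\rm d}$ cuts are not sparse, and at most $6k\ell$ lie closer than $3\ell$ to a wall. This proves Eq. (7). ∎

## V. Infinite Times with Weak Disorder

*Proof of Theorem 4.* Work in the sector of charge $Q$ and fix a qubit $a$. Put $H_0=H-v_an_a$ and $\delta=\gamma\sqrt\varepsilon$. Let $\Lambda$ be the set of energies within $\delta$ of the spectrum of $H_0$. It does not depend on $v_a$, and its measure satisfies $|\Lambda|\le2\delta\mathcal N$.

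Let $\psi_0$ be any configuration in which the cut after the rung of $a$ is sparse. Theorem 2 and Duhamel's inequality give

$$\|(e^{-iHt}-e^{-iH_0t})\psi_0\|\le J\tau\varepsilon^3\le\varepsilon,\qquad|t|\le\tau.$$

For a normalized eigenvector $\chi$ of $H$ with energy $E\notin\Lambda$, replacing $H$ by $H_0$ under the time average gives

$$|\langle\chi|\psi_0\rangle|=\Big|\frac1\tau\int_0^\tau e^{iEt}\langle\chi|e^{-iHt}\psi_0\rangle\,dt\Big|\le\frac2{\delta\tau}+\varepsilon\le3\sqrt\varepsilon.$$

Split $\psi_0$ into its spectral components inside and outside $\Lambda$. For all real $t$,

$$\langle n_a(t)\rangle\le\Xi_a:=2\,{\rm Tr}[n_a\mathbf 1_\Lambda(H)]+18\mathcal N\varepsilon.$$

The right side depends on neither $t$ nor $\psi_0$.

The ordered eigenvalues $E_i$ of $H$ are nondecreasing, piecewise analytic functions of $v_a$. By the Hellmann–Feynman theorem, for almost every $v_a$,

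$${\rm Tr}[n_a\mathbf 1_\Lambda(H)]=\sum_i\mathbf 1_\Lambda(E_i)\,\frac{\partial E_i}{\partial v_a}.$$

Each term integrates over $v_a$ to at most $|\Lambda|$. The disorder average therefore satisfies

$$\mathbb E\,\Xi_a\le\frac{2\mathcal N^2\delta}W+18\mathcal N\varepsilon\le20\mathcal N^2(1+\gamma/W)\sqrt\varepsilon.$$

Markov's inequality at the level $\varepsilon^{1/4}$ and a union bound over the $2L$ qubits complete the proof. ∎
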